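\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Res}{\mathrm{Res}}

\title{\textbf{Degrees of Lissajous Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Lissajous variety is the coordinate-wise cosine of a shifted rational linear space. For generic shifts, Mascarin and Telen expressed its degree through the volume of a polytope. We prove a closed formula for every shift, and we extend it from the degree to all polar degrees, both affine and projective. For the associated Kuramoto equations, with connected matroid of rank at least two and with generic phases or generic couplings, we find the exact degree of the discriminant and show that the Galois group is the full symmetric group.
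\end{abstract}

\section{Introduction}

Fix an integer matrix $A$ with columns $a_1,\ldots,a_n\in\Z^d$ and a vector of phases $b\in\C^n$. The \emph{Lissajous variety} of these data, introduced by Mascarin and Telen \cite{MT}, is
\[
\cL_{A,b}\,=\,\big\{\big(\cos(a_1\cdot\theta-b_1\tfrac{\pi}{2}),\ldots,\cos(a_n\cdot\theta-b_n\tfrac{\pi}{2})\big)\,:\,\theta\in\C^d\big\}\,\subseteq\,\C^n .
\]
Throughout, the columns of $A$ are nonzero and generate $\Z^d$. Nothing is lost: a zero column contributes a constant coordinate, and the columns can be written in a basis of the lattice they generate. Let $P_A={\rm conv}(\pm a_1,\ldots,\pm a_n)$ and $V_A=d!\,{\rm vol}(P_A)$. The main result of \cite{MT}, Theorem 1.4, says that $\cL_{A,b}$ is an irreducible variety of dimension $d$ with
\begin{equation}\label{eq:MT}
\deg\cL_{A,b}\,=\,2^{-{\rm CL}_A}\,V_A\quad\text{for generic } b,
\end{equation}
where ${\rm CL}_A$ is the number of coloops of $A$. The phases in applications are special. The variety $\mathcal C_A=\cL_{A,\mathbf 0}$ arises from elliptopes of graphs, and $\mathcal S_A=\cL_{A,\mathbf 1}$ from the Kuramoto model. For the reduced incidence matrix of a graph, the genericity condition of \cite[Theorem 2.4]{MT} excludes $\mathcal C_A$ if the graph has a cycle, and it excludes $\mathcal S_A$ if the graph has an even cycle.

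\begin{example}\label{ex:intro}
For the triangle graph, $P_A$ is a hexagon and $V_A=6$. The surface $\mathcal S_A$ is a sextic, whereas $\mathcal C_A$ is Cayley's cubic \cite[Example 1.3]{MT}. For a triangle and a square glued at a vertex we have $V_A=72$. Our first theorem shows that the degree is $72$ for generic $b$, $36$ for $b=\mathbf 1$, and $18$ for $b=\mathbf 0$.
\end{example}

We refer to the connected components of the column matroid of $A$ as its \emph{blocks}. They partition $[n]=\{1,\ldots,n\}$. We call a block $E$ \emph{resonant} if
\[
m\cdot b\,\in\,2\Z\quad\text{for all } m\in\ker_\Z A \text{ supported in } E .
\]
For instance, a coloop is a resonant block for every $b$. Let $\kappa$ be the number of resonant blocks.

\begin{theorem}\label{thm:degree}
For every $b\in\C^n$ we have $\deg\cL_{A,b}=2^{-\kappa}\,V_A$.
\end{theorem}

The degree is the last term in a sequence of invariants. For an irreducible variety $Z\subseteq\C^n$, let $\ell_i(Z)$ be the number of critical points of a generic linear function on the smooth locus of $Z\cap\Lambda$, where $\Lambda$ is a generic affine-linear space of codimension $i$. These \emph{affine polar degrees} are the sectional linear optimization degrees of \cite{MRWW}. We have $\ell_{\dim Z}(Z)=\deg Z$, and we set $\ell(Z;t)=\sum_i\ell_i(Z)\,t^i$. For a block $E$, let $r(E)$ be its rank, and let $V_E$ be the normalized volume of ${\rm conv}(\pm a_j: j\in E)$ in the lattice generated by these vectors. Our main result determines the whole sequence, with no assumption on $b$.

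\begin{theorem}\label{thm:affine}
For every $b\in\C^n$ we have
\[
\ell(\cL_{A,b};t)\,=\prod_{E\text{ not resonant}}V_E\,(1+t)^{r(E)}\ \cdot\prod_{E\text{ resonant}}\frac{V_E\,(1+t)^{r(E)}-2^{r(E)}}{2},
\]
where $E$ runs over the blocks of $A$.
\end{theorem}

Formula \eqref{eq:MT} is the leading coefficient of this identity in the case where only coloops are resonant. By \cite[Theorem 1.1]{MRWW}, the identity also determines the Chern--Mather class of $\cL_{A,b}$.

Section \ref{sec:degree} proves Theorem \ref{thm:degree} and identifies all $b$ for which \eqref{eq:MT} holds. Section \ref{sec:polar} proves Theorem \ref{thm:affine}. There we also compute the polar degrees of the projective closure of $\cL_{A,b}$, again for every $b$ (Theorem \ref{thm:projective}). These include the degree of the dual variety.

Section \ref{sec:equilibria} concerns the special linear sections of $\cL_{A,b}$ which describe equilibria of oscillator networks. In \cite{MT}, the volume $V_A$ gives upper bounds for the algebraic degree of an equilibrium and for the degree of the Lissajous discriminant. For a single block of rank at least two, we show that both bounds are attained if the phases or the couplings are generic, and we find the Galois group (Theorem \ref{thm:disc}). For cycles with unit couplings we compute the degree of the discriminant for all phases (Proposition \ref{prop:cycle}).

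\paragraph{Related work.}
For arbitrary $b$, \cite[Theorem 2.3]{MT} writes $\deg\cL_{A,b}$ as $V_A$ divided by the degree of a projection $\pi_{A,b}$, extending the case $b=\mathbf 0$ from \cite{BMT}. The degree of $\pi_{A,b}$ is evaluated in \cite{MT} for generic $b$, and for cycles with $b=\mathbf 0$. Theorem \ref{thm:degree} says that it always equals $2^\kappa$. Its proof completes the analysis of sign changes in \cite[Theorem 2.4]{MT}. Connected components of matroids play the same role for coordinate-wise powers of linear spaces in the work of Dey, G\"orlach and Kaihnsa \cite{DGK}. Later papers on Lissajous varieties treat cycle polynomials \cite{LMT}, and intersections, hypersurface equations and singular loci \cite{Mas}. We are not aware of earlier formulas for their polar degrees. Such formulas are known for toric varieties \cite{HS,MaTa,Piene} and for reciprocal linear spaces \cite{BKW}. The generic number of complex Kuramoto equilibria of a graph was found in \cite{CKL}, and cycles with uniform coupling were treated in \cite{CK}. Galois groups of four-bus power flow equations were computed numerically in \cite{MNMH}.

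\section{Resonance and degree}\label{sec:degree}

For $S\subseteq[n]$, let $r(S)$ be the rank of $\{a_j:j\in S\}$ and let $S^c=[n]\setminus S$. We use the following fact from matroid theory \cite[Chapter 4]{Oxley}:
\begin{equation}\label{eq:sep}
r(S)+r(S^c)\,\geq\, d,\quad\text{with equality if and only if $S$ is a union of blocks.}
\end{equation}
Equality means that $\ker A$ is the direct sum of its subspaces supported in $S$ and in $S^c$.

Put $T=(\C^*)^d$ and $\beta_j=e^{-ib_j\pi/2}$. We work with the following functions of $v\in T$:
\[
y_j=\beta_jv^{a_j},\qquad x_j=\tfrac12(y_j+y_j^{-1}),\qquad s_j=\tfrac12(y_j-y_j^{-1}).
\]
They satisfy $x_j^2-s_j^2=1$, ${\rm d}x_j=s_j\,{\rm d}\log y_j$ and ${\rm d}s_j=x_j\,{\rm d}\log y_j$. The substitution $v_k=e^{i\theta_k}$ shows that $\cL=\cL_{A,b}$ is the image of $\psi=(x_1,\ldots,x_n):T\to\C^n$. As $\Z^d\simeq\Z^n/\ker_\Z A$, the map $v\mapsto y$ identifies $T$ with
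\[
Y\,=\,\{y\in(\C^*)^n\,:\,y^m=\beta^m\text{ for all } m\in\ker_\Z A\}.
\]
If $D$ is a union of blocks, then $\Z^d$ is the direct sum of the lattices generated by the columns in $D$ and in $D^c$. A subscript $D$ indicates an object built from $(a_j,b_j)_{j\in D}$ and the first of these lattices. Thus $T=T_D\times T_{D^c}$ and $\cL=\cL_D\times\cL_{D^c}$. For $D=\emptyset$ these objects are points. The normalized volume is multiplicative on free sums, so $V_D$ is the product of the $V_E$ over the blocks $E\subseteq D$. We write $\kappa(D)$ for the number of resonant blocks in $D$, and $\Res$ for the set of all unions of resonant blocks, including $\emptyset$.

We need a compactification of $T$. Let $I=\{0,\pm1,\ldots,\pm n\}$, $a_0=0$ and $a_{-j}=-a_j$. Let $X\subseteq\PP^{2n}$ be the closure of the image of $v\mapsto(z_\alpha)_{\alpha\in I}=(v^{a_\alpha})_{\alpha\in I}$. This toric variety does not depend on $b$. It has degree $V_A$, and it is the disjoint union of torus orbits $O_F$ of dimension $\dim F$, one for each nonempty face $F$ of $P_A$. On $O_F$, the nonzero coordinates are those indexed by $I_F=\{\alpha: a_\alpha\in F\}$; see \cite[Chapters 5 and 6]{GKZ}. The origin is interior to $P_A$, so $X\cap\{z_0\neq0\}\simeq T$. The functions $x_j$ and $s_j$ homogenize to the linear forms
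\[
\bar x_j=\tfrac12(\beta_jz_j+\beta_j^{-1}z_{-j}),\qquad \bar s_j=\tfrac12(\beta_jz_j-\beta_j^{-1}z_{-j}).
\]
A proper face $F$ contains at most one of $a_j$ and $-a_j$, and its affine span misses the origin. Writing $J_F=\{|\alpha|:\alpha\in I_F\}$, we conclude that
\begin{equation}\label{eq:face}
r(J_F)=\dim F+1,\quad\text{and on $O_F$ we have}\quad \bar x_j\neq0\iff\bar s_j\neq0\iff j\in J_F .
\end{equation}
In particular, $\bar\psi=(z_0:\bar x_1:\cdots:\bar x_n)$ is a linear projection whose center misses $X$. It is therefore a finite morphism from $X$ onto the closure $\overline\cL\subseteq\PP^n$. This recovers \cite[Theorem 2.3]{MT}:
\begin{equation}\label{eq:degpsi}
\deg\psi\cdot\deg\cL\,=\,V_A .
\end{equation}

For $J\subseteq[n]$, let $\sigma_J$ be the involution of $(\C^*)^n$ which inverts the coordinates in $J$.

\begin{lemma}\label{lem:signs}
We have $\sigma_J(Y)\subseteq Y$ if and only if $J\in\Res$.
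\end{lemma}
\begin{proof}
For $m\in\ker_\Z A$, let $m_J$ agree with $m$ on $J$ and vanish elsewhere. On $Y$ we have
\[
\sigma_J(y)^m\,=\,y^m\,y^{-2m_J}\,=\,\beta^m\,\beta^{-2m_J}\,v^{-2Am_J}.
\]
So $\sigma_J(Y)\subseteq Y$ if and only if $Am_J=0$ and $\beta^{2m_J}=1$ for all $m\in\ker_\Z A$. By \eqref{eq:sep}, the first condition says that $J$ is a union of blocks. Since $\beta^{2m_J}=e^{-i\pi\, m_J\cdot b}$, the second condition then says that all these blocks are resonant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Two points $y,y'\in Y$ have the same image under $\psi$ if and only if $y'=\sigma_J(y)$ for some $J$. For $J\notin\Res$, the set $Y\cap\sigma_J(Y)$ is a proper closed subset of the irreducible variety $Y$, by Lemma \ref{lem:signs}. Hence a generic fiber of $\psi$ is an orbit of the group
\[
\Gamma\,=\,\{\sigma_J:J\in\Res\}\,\simeq\,(\Z/2\Z)^\kappa .
\]
No $y_j$ is constant, so a generic orbit has $2^\kappa$ elements. Now apply \eqref{eq:degpsi}.
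\end{proof}

Resonance can be tested on circuits. For a circuit $C$ of $A$, let $m^C$ be a primitive vector in $\ker_\Z A$ with support $C$.

\begin{corollary}\label{cor:circuits}
A block $E$ is resonant if and only if $m^C\cdot b\in2\Z$ for all circuits $C\subseteq E$. Hence the formula in \eqref{eq:MT} holds if and only if each block other than a coloop contains a circuit $C$ with $m^C\cdot b\notin2\Z$. If $A$ is the reduced incidence matrix of a connected graph with $c$ blocks, of which $c'$ are bipartite, then $\deg\mathcal C_A=2^{-c}\,V_A$ and $\deg\mathcal S_A=2^{-c'}V_A$.
\end{corollary}
\begin{proof}
It suffices to recall why the $m^C$ generate $\ker_\Z A$. Let $B\subseteq[n]$ be a basis, with maximal minor $\Delta_B$. For $j\notin B$, Cramer's rule gives an integer multiple $m^{(j)}$ of a circuit vector, supported in $B\cup\{j\}$, with $j$-th entry $\Delta_B$. For any $m\in\ker_\Z A$ we get $\Delta_B\,m=\sum_{j\notin B}m_j\,m^{(j)}$, since the difference is a kernel vector supported in $B$. The minors $\Delta_B$ have greatest common divisor one, and the claim follows. For a graph, the circuits are the cycles, and $m^C\cdot\mathbf 1\equiv|C|$ modulo $2$.
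\end{proof}

The sufficient condition in \cite[Theorem 2.4]{MT} asks that $m^C\cdot b\notin2\Z$ for \emph{all} circuits. By Corollary \ref{cor:circuits}, one circuit in each block is enough.

\section{Polar degrees}\label{sec:polar}

Let $Z\subseteq\C^n$ be an irreducible variety. Its conormal variety $N_Z\subseteq\C^n\times\C^n$ is the closure of the set of pairs $(x,u)$, where $x$ is a smooth point of $Z$ and $u$ annihilates $T_xZ$. Let $h,\check h$ be the two hyperplane classes on $\PP^n\times\PP^n$. By \cite[Theorem 1.4]{MRWW}, the numbers $\ell_i(Z)$ are the bidegrees of the closure of $N_Z$ in $\PP^n\times\PP^n$:
\[
\ell_i(Z)\,=\,\int h^i\,\check h^{n-i}\cap[\overline{N_Z}].
\]
For an irreducible projective variety $Z\subsetneq\PP^n$, let $\Con(Z)\subseteq\PP^n\times\PP^n$ be the closure of the set of pairs formed by a smooth point of $Z$ and a hyperplane tangent to $Z$ at that point. It has dimension $n-1$. The \emph{polar degrees} of $Z$ are
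\[
\delta_i(Z)\,=\,\int h^i\,\check h^{n-1-i}\cap[\Con(Z)],\qquad \delta(Z;t)\,=\,\sum_i\delta_i(Z)\,t^i .
\]
The last nonzero one is $\delta_{\dim Z}(Z)=\deg Z$, and the first nonzero one is the degree of the dual variety. We set $\Con(\PP^n)=\emptyset$ and $\delta(\PP^n;t)=t^n$. Neither $\ell$ nor $\delta$ changes under a linear embedding into a larger space, since the new dual coordinates are unconstrained.

We study $N_\cL$ through the critical points of $u\cdot\psi(v)$ on the torus. These form the scheme
\[
\Crit\,=\,\Big\{(v,u)\in T\times\C^n\,:\,\sum_{j=1}^n u_j\,s_j(v)\,a_j=0\Big\}.
\]
The map $\psi$ may fail to be an immersion along many subvarieties of $T$. The next lemma says that only those coming from resonant blocks contribute components to $\Crit$. For a union of blocks $S$, let $\Omega_S=\{v\in T_S: s_j(v)=0\text{ for all } j\in S\}$.

\begin{lemma}\label{lem:crit}
For $S\in\Res$, the set $\Omega_S$ has $2^{r(S)}$ elements. The scheme $\Crit$ is generically reduced of pure dimension $n$, and we have the equality of cycles
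\[
(\psi\times{\rm id})_*[\Crit]\,=\,\sum_{S\in\Res}\ \sum_{v^*\in\Omega_S}2^{\kappa(S^c)}\,\big[N_{\{\psi_S(v^*)\}\times\cL_{S^c}}\big].
\]
\end{lemma}
\begin{proof}
Let $S$ be a union of blocks. The set $\Omega_S$ is the preimage, under the squaring map of $T_S$, of $\{w\in T_S: w^{a_j}=\beta_j^{-2}\text{ for } j\in S\}$. This last set is a point if $\beta^{2m}=1$ for all $m\in\ker_\Z A$ supported in $S$, and it is empty otherwise. So $|\Omega_S|=2^{r(S)}$ if $S\in\Res$, and $\Omega_S=\emptyset$ if not.

For an arbitrary subset $S\subseteq[n]$, let $T(S)$ be the set of $v\in T$ with $\{j:s_j(v)=0\}=S$. The characters $v^{2a_j}$, $j\in S$, are constant on $T(S)$, so $\dim T(S)\leq d-r(S)$. The fibers of $\Crit$ over $T(S)$ are linear spaces of dimension $n-r(S^c)$. Hence the part of $\Crit$ over $T(S)$ has dimension at most
\[
n+d-r(S)-r(S^c)\,\leq\, n .
\]
Since $\Crit$ is defined by $d$ equations, each component has dimension at least $n$. By \eqref{eq:sep}, each component has dimension $n$, and its generic point lies over $T(S)$ for a union of blocks $S$. In that case $T(S)=\Omega_S\times T_{S^c}^\circ$, where $T_{S^c}^\circ\subseteq T_{S^c}$ is the dense open set on which no $s_j$, $j\in S^c$, vanishes. Over $\{v^*\}\times T_{S^c}^\circ$, the set $\Crit$ is a vector bundle of total dimension $n$. So there is exactly one component for each pair $S\in\Res$, $v^*\in\Omega_S$.

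To see that this component is generically reduced, write $\Crit=\Crit_S\times\Crit_{S^c}$. The second factor is smooth over $T_{S^c}^\circ$, where the derivative of its equations with respect to $u$ has full rank. For the first factor, the derivative with respect to $\log v$ is $\sum_{j\in S}u_jx_j\,a_ja_j^t$. At $v=v^*$ and $u_j=x_j(v^*)=\pm1$ this is the positive definite matrix $\sum_{j\in S}a_ja_j^t$ of size $r(S)$. So the component contains a smooth point of $\Crit$.

Finally, by the proof of Theorem \ref{thm:degree}, $\psi_{S^c}$ is an \'etale cover of degree $2^{\kappa(S^c)}$ over a dense open subset of $\cL_{S^c}$. There, the equations of the component say that $(u_j)_{j\in S^c}$ annihilates the tangent space of $\cL_{S^c}$, while $(u_j)_{j\in S}$ is free. This gives the stated pushforward.
\end{proof}

Use coordinates $(u_0:u)$ on $\PP^n$. For a proper face $F$ and $z\in O_F$, we deduce from \eqref{eq:face} that
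\begin{equation}\label{eq:Pi}
\Pi_z\,=\,\Big\{(u_0:u)\in\PP^n:\sum_j u_j\,\bar s_j(z)\,a_j=0\Big\}\quad\text{has dimension}\quad n-\dim F-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Consider the zero scheme in $X\times\PP^n$ of the $d$ bilinear forms $\sum_ju_j\bar s_ja_j$. Its components have dimension at least $n$, and on $\{z_0u_0\neq0\}$ it equals $\Crit$. Its part over a boundary orbit $O_F$ has dimension $n-1$ by \eqref{eq:Pi}. Its part in $T\times\{u_0=0\}$ is the projectivization of $\Crit$, which has dimension at most $n-1$. Thus the $d$ divisors intersect properly, and by Lemma \ref{lem:crit} their intersection cycle is the closure of $[\Crit]$. Its class is $(h+\check h)^d\cap[X\times\PP^n]$, whose intersection number with $h^i\check h^{n-i}$ is $\binom di V_A$. Pushing forward along $\bar\psi\times{\rm id}$ and using Lemma \ref{lem:crit}, we find
\begin{equation}\label{eq:rec}
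V_A\,(1+t)^d\,=\,\sum_{S\in\Res}2^{r(S)}\,2^{\kappa(S^c)}\,\ell(\cL_{S^c};t).
\end{equation}
The same identity holds with $[n]$ replaced by any union of blocks. M\"obius inversion on the Boolean lattice $\Res$ therefore gives
\[
2^\kappa\,\ell(\cL;t)\,=\,\sum_{S\in\Res}(-1)^{\kappa(S)}\,2^{r(S)}\,V_{S^c}\,(1+t)^{r(S^c)} .
\]
After division by $2^\kappa$, the right hand side is the expansion of the product in the theorem.
\end{proof}

\begin{example}\label{ex:heron}
The $n$-cycle is represented by $A_n=(\,{\rm id}_{n-1}\,|\,-\mathbf 1\,)$. It has one block, and $V_{A_n}=n\binom{n-1}{\lfloor (n-1)/2\rfloor}$ by \cite[Theorem 14]{CDM}. A generic linear function on $\mathcal C_{A_n}$ therefore has
\[
\ell_0(\mathcal C_{A_n})\,=\,\frac n2\binom{n-1}{\lfloor (n-1)/2\rfloor}-2^{n-2}
\]
critical points. For $n=3,\ldots,7$ we obtain $1,2,7,14,38$. These are Robbins' degrees of the generalized Heron polynomials of cyclic polygons \cite{FP}. The critical equations say that $u_j\sin\theta_j$ is independent of $j$, for angles $\theta_j$ with sum zero. This is the law of sines for a cyclic polygon with sides $1/u_j$.
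\end{example}

We turn to the projective closure. Recall that $X_D$ is the toric variety of the points $0$ and $\pm a_j$, $j\in D$.

\begin{theorem}\label{thm:projective}
For every $b\in\C^n$ we have
\[
\delta(\overline{\cL}_{A,b};t)\,=\,2^{-\kappa}\sum_{S\in\Res}(-1)^{\kappa(S)}\,2^{r(S)}\,\delta(X_{S^c};t).
\]
In particular, if no block is resonant, then $\overline{\cL}_{A,b}$ and $X$ have the same polar degrees.
\end{theorem}

The right hand side is combinatorial. By \cite{HS,Piene}, we have
\begin{equation}\label{eq:toric}
\delta_i(X)\,=\,\sum_F(-1)^{d-\dim F}\binom{\dim F+1}{i+1}\deg(\overline{O_F})\,{\rm Eu}_X(O_F),
\end{equation}
where $F$ runs over the nonempty faces of $P_A$. Each $\deg(\overline{O_F})$ is a normalized volume, and the local Euler obstructions ${\rm Eu}_X(O_F)$ are given by a recursion in lattice volumes \cite{MaTa}.

For the proof we must control limits of tangent hyperplanes at infinity. Let $\iota:\PP^n\to\PP^{2n}$ send $(u_0:u)$ to the coefficient vector $c$ of the linear form $u_0z_0+\sum_ju_j\bar x_j$. That is, $c_0=u_0$ and $c_{\pm j}=\frac12\beta_j^{\pm1}u_j$. Consider the scheme
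\[
W\,=\,\{(z,(u_0:u))\in X\times\PP^n\,:\,(z,\iota(u_0:u))\in\Con(X)\}.
\]
Put $\hat a_\alpha=(1,a_\alpha)\in\Z^{d+1}$. Over $T$, the variety $\Con(X)$ is the projective bundle defined by
\begin{equation}\label{eq:con}
\sum_{\alpha\in I}c_\alpha\,z_\alpha\,\hat a_\alpha\,=\,0 .
\end{equation}
By continuity, these equations hold on all of $\Con(X)$.

\begin{lemma}\label{lem:boundary}
The part of $W$ over $X\setminus T$ has dimension at most $n-2$.
\end{lemma}
\begin{proof}
Fix a proper face $F$ and homogeneous coordinates of a point $z\in O_F$. By \eqref{eq:con}, the fiber $W_z$ is a closed subset of the linear space $\Pi_z$. In view of \eqref{eq:Pi}, it suffices to find one point of $\Pi_z$ outside $W_z$. We look for it in the vector space $U=\{(u_0,u):u_j=0\text{ for } j\in J_F\}$, whose projectivization lies in $\Pi_z$. Let
\[
\Theta\,=\,\{\hat v\in(\C^*)^{d+1}\,:\,\hat v^{\hat a_\alpha}=z_\alpha\text{ for }\alpha\in I_F\}.
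\]
This is a coset of a closed subgroup. It is smooth, and in logarithmic coordinates its tangent space is $Q=\{\xi\in\C^{d+1}:\xi\cdot\hat a_\alpha=0\text{ for }\alpha\in I_F\}$. For $H\subseteq I$ and $c\in\iota(U)$, define the function $g_H=\sum_{\alpha\in H}c_\alpha\hat v^{\hat a_\alpha}$ on $\Theta$. Call $H$ \emph{free} if $g_H$ is a single monomial for some $c\in\iota(U)$. In that case the linear system of all $g_H$ has no base points on $\Theta$. By Bertini's theorem, we can fix a nonzero $c\in\iota(U)$ such that, for every free $H$, the function $g_H$ and its differential have no common zero on $\Theta$. We claim that $(z,c)\notin\Con(X)$.

Suppose otherwise. Then there is a holomorphic arc $(z(\tau),c(\tau))$ which satisfies \eqref{eq:con}, equals $(z,c)$ at $\tau=0$, and lies over $T$ for $\tau\neq0$. Since the $\hat a_\alpha$ generate $\Z^{d+1}$, we can write $z_\alpha(\tau)=\hat v(\tau)^{\hat a_\alpha}$ with $\hat v(\tau)$ meromorphic. Let $w\in\Z^{d+1}$ be the vector of orders of $\hat v(\tau)$, and let $\zeta$ be its vector of leading coefficients. The order $w\cdot\hat a_\alpha$ of $z_\alpha(\tau)$ is zero for $\alpha\in I_F$ and positive otherwise. In particular, $w\in Q$ and $\zeta\in\Theta$. Let $\mu>0$ be the minimum of $w\cdot\hat a_\alpha$ over $I\setminus I_F$, and let $H$ be the set of indices attaining it.

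This set $H$ is free. If $0\in H$, take $(u_0,u)=(1,0)$. If $0\notin H$, then $w\cdot\hat a_0>\mu$, and any $\alpha\in H$ satisfies
\[
w\cdot\hat a_{-\alpha}\,=\,2\,w\cdot\hat a_0-\mu\,>\,\mu .
\]
Hence $-\alpha\notin H\cup I_F$. So $(0,e_{|\alpha|})$ lies in $U$, and it makes $g_H$ a monomial.

Now pair \eqref{eq:con} with $\xi\in Q$ along the arc. The terms indexed by $I_F$ disappear, and the coefficient of $\tau^\mu$ gives
\[
\sum_{\alpha\in H}(\xi\cdot\hat a_\alpha)\,c_\alpha\,\zeta^{\hat a_\alpha}\,=\,0\quad\text{for all }\xi\in Q.
\]
So the differential of $g_H$ vanishes at $\zeta$. Taking $\xi=w$ gives $\mu\,g_H(\zeta)=0$. This contradicts the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
The scheme $W$ is cut out of the $(2n-1)$-dimensional variety $\Con(X)$ by $n$ linear equations in $c$. Its components have dimension at least $n-1$, so by Lemma \ref{lem:boundary} they all meet $T\times\PP^n$. There, by \eqref{eq:con}, the equations of $W$ are $u_0=-u\cdot\psi(v)$ and $\sum_ju_js_ja_j=0$. Hence this open part of $W$ is the projectivization of $\Crit$. By Lemma \ref{lem:crit}, the intersection defining $W$ is proper and generically transverse, and
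\[
\int h^i\,\check h^{n-1-i}\cap[W]\,=\,\delta_i(X)\qquad\text{for } 0\leq i\leq n-1 .
\]
For $Z\subseteq\C^n$, the map $(x,u)\mapsto(x,(-u\cdot x:u))$ identifies the projectivization of $N_Z$ with the part of $\Con(\overline Z)$ over $\C^n$. So $(\bar\psi\times{\rm id})_*[W]$ is given by the sum in Lemma \ref{lem:crit}, with each $N_Z$ replaced by $\Con(\overline Z)$. This proves the identity
\[
\delta(X;t)\,=\,\sum_{S\in\Res}2^{r(S)}\,2^{\kappa(S^c)}\,\delta(\overline\cL_{S^c};t)
\]
in degrees at most $n-1$. A term of degree $n$ occurs only for $n=d$, and for that term the identity is Theorem \ref{thm:degree}. We conclude by M\"obius inversion, as for \eqref{eq:rec}.
\end{proof}

\begin{example}
For the triangle in Example \ref{ex:intro}, $X$ is the smooth del Pezzo surface of degree six, and \eqref{eq:toric} gives $\delta(X;t)=12+12t+6t^2$. These are the polar degrees of $\overline{\mathcal S}_A$. For Cayley's cubic we get $\frac12(\delta(X;t)-4)=4+6t+3t^2$. Indeed, its dual is Steiner's quartic.

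For $A=(p\ \ q)$ with coprime $0<p<q$, the curve $X$ has two boundary points of multiplicity $q-p$, so $\delta(X;t)=2(p+q)+2qt$. The plane Lissajous curve has degree $q$ and class $p+q-1$ if $qb_1-pb_2\in2\Z$. Otherwise it has degree $2q$ and class $2(p+q)$.
\end{example}

\section{Equilibria and discriminants}\label{sec:equilibria}

Given couplings $K\in(\C^*)^n$ and frequencies $\omega\in\C^d$, we consider the equations
\begin{equation}\label{eq:equil}
x\in\cL_{A,b},\qquad \sum_jK_j\,x_j\,a_j\,=\,\omega .
\end{equation}
For a graph and $b=\mathbf 1$, they describe the equilibria of the Kuramoto model. For $K=\mathbf 1$ they are the equations of \cite[Sections 5 and 6]{MT}. Define $\Phi:T\to\C^d$ by $\Phi(v)=\sum_jK_jx_j(v)a_j$, and set
\[
M(q)\,=\,\sum_jq_j\,a_ja_j^t,\qquad \Psi(q)\,=\,\det M(q)\qquad\text{for } q\in\C^n .
\]
In logarithmic coordinates, the Jacobian matrix of $\Phi$ is $M(Ks)$, where $Ks=(K_1s_1,\ldots,K_ns_n)$. The ramification divisor $R\subset T$ is defined by $\Psi(Ks)=0$, and the \emph{Lissajous discriminant} is $\nabla=\overline{\Phi(R)}$. For $K=\mathbf 1$, \cite[Theorem 6.8]{MT} bounds $\deg\nabla$ by $d\,V_A$ divided by the degree of $\Phi_{|R}$, and \cite[Remark 5.3]{MT} bounds the algebraic degree of each coordinate of an equilibrium by $\deg\cL_{A,b}$.

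\begin{theorem}\label{thm:disc}
Suppose that $A$ has a single block and $d\geq2$. Let $\nu=\deg\cL_{A,b}$, and assume that
\[
{\rm (I)}\ \ b\text{ is arbitrary and $K$ is generic},\qquad\text{or}\qquad{\rm (II)}\ \ K\text{ is arbitrary and $\beta$ is generic}.
\]
\begin{enumerate}
\item The projection $\cL_{A,b}\to\C^d$, $x\mapsto\sum_jK_jx_ja_j$, is finite of degree $\nu$.
\item The discriminant $\nabla$ is a hypersurface of degree exactly $d\,\nu$.
\item The Galois group of \eqref{eq:equil} over $\C(\omega)$ is the symmetric group $\mathfrak S_\nu$, and each coordinate $x_j$ has degree exactly $\nu$ over $\C(\omega)$.
\end{enumerate}
\end{theorem}

Part 1 is included for use in the other parts; for Kuramoto networks it is the generic root count of \cite{CKL}. If $A$ has several blocks, then \eqref{eq:equil} decouples, and the theorem applies to each block of rank at least two. We first collect known properties of $\Psi$, compare \cite[Proposition 4.6]{COSW}.

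\begin{lemma}\label{lem:Psi}
If $A$ has a single block and $d\geq2$, then $\Psi$ is irreducible. The cone $\Sigma=\{\Psi=0\}$ lies in no affine hyperplane. For generic $q\in\Sigma$, the kernel of $M(q)$ is spanned by a vector $\xi$ with $a_j\cdot\xi\neq0$ for all $j$.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, the monomials of $\Psi$ are the products $\prod_{j\in B}q_j$ over the bases $B$ of $A$. So $\Psi$ has degree exactly one in each variable. Two nonconstant factors with product $\Psi$ would be homogeneous in complementary sets of variables $S$ and $S^c$. All bases would meet $S$ in the same number of elements, so $r(S)+r(S^c)=d$, contradicting \eqref{eq:sep}. Thus $\Sigma$ is irreducible of degree $d\geq2$, and it lies in no hyperplane. The nonzero polynomial $\partial\Psi/\partial q_j=a_j^t\,{\rm adj}(M(q))\,a_j$ has degree $d-1$, so it does not vanish at a generic $q\in\Sigma$. Hence $M(q)$ has corank one, its adjugate is a multiple of $\xi\xi^t$, and $a_j\cdot\xi\neq0$.
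\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $p\in(\C^*)^n$ denote the generic parameter: $p=K$ in case (I), and $p=\beta$ in case (II). In case (II) we have $\kappa=0$, because $\ker A\neq0$.

\smallskip
\emph{Step 1: behavior at infinity.} The map $\Phi$ extends to the linear projection $\bar\Phi=(z_0:\sum_jK_j\bar x_ja_j)$ of $X$. A base point $z\in O_F$ satisfies $\sum_{\alpha\in I_F}k_\alpha z_\alpha a_{|\alpha|}=0$, where $k_{\pm j}=K_j\beta_j^{\pm1}$. By \eqref{eq:face}, the solutions $(z,k)\in O_F\times\C^{I_F}$ of this equation form a variety of dimension $|I_F|-1$. In both cases $(k_\alpha)_{\alpha\in I_F}$ is generic, so there are no base points for $p$ in a dense open set $\mathcal P\subseteq(\C^*)^n$. The resulting map $\mathcal P\times X\to\mathcal P\times\PP^d$ is proper with finite fibers. Hence
\[
\tilde\Phi:\mathcal P\times T\longrightarrow\mathcal P\times\C^d,\qquad(p,v)\longmapsto(p,\Phi(v))
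\]
is finite, and each $\Phi$ is finite of degree $V_A=2^\kappa\nu$. This proves part 1.

Let $F$ be a facet and fix $z\in O_F$. The numbers $K_j\bar s_j(z)$, $j\in J_F$, are generic, and $J_F$ contains a basis. So the form $\Psi(K\bar s)$ of degree $d$ does not vanish identically on $O_F$. Its divisor on $X$ is therefore the closure of $R$. By the projection formula,
\begin{equation}\label{eq:push}
\deg\Phi_*[R]\,=\,d\,V_A .
\end{equation}

\emph{Step 2: the total ramification divisor.} Let $\gamma:\mathcal P\times T\to\C^n$ be the map $(p,v)\mapsto Ks$, and let $\cR$ be the divisor of $\Psi\circ\gamma$. We claim that each component of $\cR$ dominates $\Sigma$, and that $\gamma$ is a submersion at its generic point. In particular, $\cR$ is reduced.

Consider case (I), and let $T^\circ=\{s_1\cdots s_n\neq0\}\subset T$. A component of $\cR$ which misses $\mathcal P\times T^\circ$ has the form $\mathcal P\times T'$ for a divisor $T'\subset T$. The set $S$ of all $j$ with $s_j=0$ on $T'$ has rank one. As $d\geq2$, it is not a union of blocks, so $r(S^c)=d$ by \eqref{eq:sep}. Then $\Psi(Ks)$ does not vanish on $\mathcal P\times T'$, a contradiction. Over $T^\circ$, we can use $(Ks,v)$ as coordinates. In these coordinates $\cR$ is an open subset of $\Sigma\times T^\circ$. This proves the claim, and it shows that $\cR$ is irreducible and dominates $T$.

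In case (II), we use $(y,v)$ as coordinates. Then $\gamma$ is the projection to $y$, followed by the finite map $(\C^*)^n\to\C^n$, $y\mapsto Ks$. That map is \'etale away from the hyperplanes $q_j=\pm iK_j$. The claim follows from Lemma \ref{lem:Psi}.

\smallskip
\emph{Step 3: generic fibers of $\cR\to\cD$, where $\cD=\tilde\Phi(\cR)$.} We show that these are free $\Gamma$-orbits. As in the classical biduality theorem, we recover a ramification point from a tangent hyperplane. Since $\tilde\Phi$ is finite, $\cD$ is a hypersurface. Let $(p,\omega)$ be a generic point of any of its components. Each preimage $(p,v)\in\cR$ is then a generic point of a component of $\cR$, and the image of ${\rm d}\tilde\Phi$ at $(p,v)$ contains the tangent space of $\cD$. Let $\xi$ span the kernel of the symmetric matrix $M(Ks)$. The image of ${\rm d}\tilde\Phi$ is annihilated by the covector
\[
{\rm (I)}\quad\xi\cdot{\rm d}\omega-\sum_j(a_j\cdot\xi)\,x_j\,{\rm d}K_j,\qquad\quad{\rm (II)}\quad\xi\cdot{\rm d}\omega-\sum_j(a_j\cdot\xi)\,K_js_j\,{\rm d}\log\beta_j .
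\]
So this covector spans the conormal line of $\cD$ at $(p,\omega)$. By Step 2 and Lemma \ref{lem:Psi}, no $a_j\cdot\xi$ is zero. Hence the conormal line determines $x(v)$ in case (I), and $s(v)$ in case (II).

Let $(p,v')\in\cR$ be another preimage. In case (I) we get $\psi(v')=\psi(v)$. Since $v$ is generic in $T$, the point $v'$ lies in the free orbit $\Gamma v$. Conversely, $\Gamma$ preserves $\Phi$, and hence also $\cR$.

In case (II) we get $x_j(v')=\pm x_j(v)$ for all $j$. Let $J=\{j:x_j(v')\neq x_j(v)\}$. From $\Phi(v)=\Phi(v')$ we obtain
\begin{equation}\label{eq:rel}
\sum_{j\in J}K_j\,x_j\,a_j\,=\,0
\end{equation}
at $(p,v)$. This point is generic and there are finitely many $J$, so \eqref{eq:rel} holds on a whole component of $\cR$. Since $\Sigma$ is a cone and $\gamma$ is a submersion at $(p,v)$, that component contains a curve through $(p,v)$ along which $s$ is scaled by a factor $\tau$ near $1$. Along this curve, $x_j=\sqrt{1+\tau^2s_j(v)^2}$. The numbers $s_j(v)^2$ are nonzero and distinct, because $\Sigma$ lies in no hyperplane. So these $n$ functions of $\tau$ have disjoint nonempty sets of branch points, and they are linearly independent. Thus \eqref{eq:rel} forces $J=\emptyset$. As $y_j=x_j+s_j$, we conclude that $v'=v$.

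\smallskip
\emph{Step 4: conclusion.} Fix a generic $p$. The nowhere dense subsets of $\cR$ and $\cD$ discarded above meet the fiber over $p$ in dimension at most $d-2$. By generic smoothness, $R$ is reduced. By Step 3, a generic point of any component of $\nabla$ has exactly one $\Gamma$-orbit of preimages in $R$, and this orbit is free. Hence $\Phi_*[R]=2^\kappa[\nabla]$, and \eqref{eq:push} gives part 2.

Since $R$ is reduced, $\Phi$ has ramification index two along each of its components. The monodromy of $\Phi$ along a small loop around a generic point of $\nabla$ is thus a product of $2^\kappa$ disjoint transpositions, which are permuted freely by $\Gamma$. The solutions of \eqref{eq:equil} for generic $\omega$ are the $\Gamma$-orbits in $\Phi^{-1}(\omega)$, and on these the loop acts by one transposition. Such loops generate $\pi_1(\C^d\setminus\nabla)$, and the action is transitive because $\cL$ is irreducible. A transitive group generated by transpositions is the full symmetric group. This monodromy group is the Galois group \cite{Harris}.

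It follows that $\C(\omega)\subset\C(\cL)$ has no proper intermediate field, so it remains to exclude $x_j\in\C(\omega)$. In that case $x_j$ would be a polynomial in $\omega$, since it is integral over $\C[\omega]$. Its derivative in the direction $\xi\in\ker{\rm d}\Phi$ would vanish along $R$. But this derivative equals $s_j\,(a_j\cdot\xi)$, which is generically nonzero on $R$ by Step 2 and Lemma \ref{lem:Psi}.
\end{proof}

Case (II) with $K=\mathbf 1$ proves the column ``$b$ generic'' of \cite[Table 1]{MT}, which was obtained numerically. If $b$ and $K$ are both special, then $\bar\Phi$ can have base points, and the conclusions of Theorem \ref{thm:disc} can fail. We have no formula for the drop in general. For cycles it can be computed for all $b$. The drop in the root count for $b=\mathbf 1$ is due to Chen and Korchevskaia \cite{CK}.

\begin{proposition}\label{prop:cycle}
Let $A=A_n$ be as in Example \ref{ex:heron}, with $n\geq4$, and let $K=\mathbf 1$ and $b\in\C^n$. Here $\kappa=1$ if $\sum_jb_j\in2\Z$, and $\kappa=0$ otherwise. Put $\eta=\binom{n}{n/2}$ if $n$ is even and $\sum_jb_j\in4\Z$, and $\eta=0$ otherwise. Then \eqref{eq:equil} has $2^{-\kappa}(V_{A}-\eta)$ solutions for generic $\omega$, and the codimension one part of $\nabla$ has degree
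\[
2^{-\kappa}\big((n-1)\,V_{A}-2\eta\big).
\]
\end{proposition}
\begin{proof}
We have $d=n-1$, $\Phi=(x_j-x_n)_{j<n}$ and $\Psi(q)=\sum_j\prod_{l\neq j}q_l$. The torus $Y$ is defined by $y_1\cdots y_n=\rho$, where $\rho=\beta_1\cdots\beta_n$. For $\epsilon\in\{\pm1\}^n$, consider the chart of $X$ on which all $w_j=\beta_j^{\epsilon_j}z_{\epsilon_jj}$ are nonzero, normalized by $w_n=1$. There we have
\[
2\bar x_j=w_j+z_0^2/w_j,\qquad 2\bar s_j=\epsilon_j\,(w_j-z_0^2/w_j),\qquad\prod_jw_j^{\epsilon_j}=\rho\,z_0^{\epsilon_1+\cdots+\epsilon_n}.
\]
The chart meets $\{z_0=0\}$ only if $\sum_j\epsilon_j=0$. In that case it is the smooth variety $\C\times(\C^*)^{n-2}$, with coordinate $z_0$ on the first factor.

At a base point of $\bar\Phi$ we have $z_0=0$ and $\bar x_1=\cdots=\bar x_n\neq0$. So it lies in one of these charts, with all $w_j=1$. This requires $\sum_j\epsilon_j=0$ and $\rho=1$. Hence there are exactly $\eta$ base points. At each of them, $z_0$ and the $\bar x_j-\bar x_n$ generate the maximal ideal.

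On a chart with $\sum_j\epsilon_j=0$, the form $\Psi(\bar s)$ is a unit times $\sum_j\epsilon_j/(w_j-z_0^2/w_j)$. This does not vanish identically on $\{z_0=0\}$: choose $j\neq l$ with $\epsilon_j=\epsilon_l=-\epsilon_n$, and scale $w_j$ and $w_l$ by inverse factors. On the remaining facet orbits we have $|J_F|=n-1$, and $\Psi(\bar s)$ is a monomial. So $\overline R$ has class $d\,h$. At a base point, put $w_j=e^{\xi_j}$, where $\xi_n=0$ and $\sum_j\epsilon_j\xi_j=0$. The lowest order term of the sum above is $\frac12\sum_j\epsilon_j\xi_j^2$, which is nonzero at $\xi=e_j-e_l$. Thus $\overline R$ has multiplicity two at each base point.

Blow up the base points, and let $e$ be the class of the total exceptional divisor. Then $\bar\Phi$ becomes a morphism with hyperplane class $h-e$, and
\[
\deg\Phi=(h-e)^d=V_A-\eta,\qquad\deg\Phi_*[R]=(d\,h-2e)(h-e)^{d-1}=d\,V_A-2\eta .
\]
Here contracted components of $R$ contribute zero. The first formula gives the number of solutions. It remains to show that $R$ is reduced, and that it covers each $(d-1)$-dimensional component of $\nabla$ with degree $2^\kappa$.

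If one $s_j$ vanishes at a point of $R$, then so does a second one, and this happens in codimension two in $T$. Elsewhere, $R$ is defined by $\sum_j1/s_j=0$. At a singular point, $x_j/(x_j^2-1)$ is independent of $j$. This locus has dimension at most $1<d-1$, so $R$ is reduced.

On $T$ we have $\sum_j{\rm d}x_j/s_j=0$. Along $R$, the covector $\sum_{j<n}{\rm d}\omega_j/s_j$ therefore annihilates the image of ${\rm d}\Phi$. Let $v,v'\in R$ lie over a generic point $\omega$ of a $(d-1)$-dimensional component of $\nabla$. Comparing conormal vectors gives $s(v')=\lambda\,s(v)$, and $\Phi(v)=\Phi(v')$ gives $x(v')=x(v)+\mu\mathbf 1$, for some scalars $\lambda,\mu$. Hence
\[
(x_j+\mu)^2-1\,=\,\lambda^2(x_j^2-1)\qquad\text{for all } j .
\]
The $x_j$ take at least three values, since otherwise $\omega$ would lie on one of finitely many lines. So $\mu=0$ and $\lambda=\pm1$, which means that $y(v')=y(v)^{\pm1}$. The point $y(v)^{-1}$ differs from $y(v)$, and it lies on $Y$ exactly when $\rho^2=1$, that is, when $\kappa=1$. So the fiber has $2^\kappa$ points.
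\end{proof}

\begin{example}
For $n=4,6,8$ and $b=\mathbf 0$, Proposition \ref{prop:cycle} gives discriminants of degree $12$, $130$ and $910$. For $b=\mathbf 1$ it gives $12$, $150$ and $910$. These agree with the numerical values in \cite[Table 1]{MT}, and the proposition establishes all entries of that table for cycles of length at least four.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{BMT} Z.~Bel-Afia, C.~Meroni, and S.~Telen. Chebyshev varieties. arXiv:2401.12140, 2024.

\bibitem{BKW} C.~Briand, L.~Kayser, and J.~Weigert. Polar degrees of matroids. arXiv:2606.26281, 2026.

\bibitem{CDM} T.~Chen, R.~Davis, and D.~Mehta. Counting equilibria of the Kuramoto model using birationally invariant intersection index. \emph{SIAM Journal on Applied Algebra and Geometry}, 2(4):489--507, 2018.

\bibitem{CK} T.~Chen and E.~Korchevskaia. On the root count of algebraic Kuramoto equations in cycle networks with uniform coupling. arXiv:1912.06241, 2019.

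\bibitem{CKL} T.~Chen, E.~Korchevskaia, and J.~Lindberg. On the typical and atypical solutions to the Kuramoto equations. arXiv:2210.00784, 2022.

\bibitem{COSW} Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal, and D.~G.~Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Advances in Applied Mathematics}, 32:88--187, 2004.

\bibitem{DGK} P.~Dey, P.~G\"orlach, and N.~Kaihnsa. Coordinate-wise powers of algebraic varieties. arXiv:1807.03295, 2018.

\bibitem{FP} M.~Fedorchuk and I.~Pak. Rigidity and polynomial invariants of convex polytopes. \emph{Duke Mathematical Journal}, 129:371--404, 2005.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem{Harris} J.~Harris. Galois groups of enumerative problems. \emph{Duke Mathematical Journal}, 46:685--724, 1979.

\bibitem{HS} M.~Helmer and B.~Sturmfels. Nearest points on toric varieties. arXiv:1603.06544, 2016.

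\bibitem{LMT} M.~Laurent, F.~M.~Mascarin, and S.~Telen. The algebraic boundary of graph elliptopes. arXiv:2605.02484, 2026.

\bibitem{Mas} F.~M.~Mascarin. Intersections, equations, and singularities of Lissajous varieties. arXiv:2611.15725, 2026.

\bibitem{MT} F.~M.~Mascarin and S.~Telen. Lissajous varieties. arXiv:2509.06844, 2025.

\bibitem{MaTa} Y.~Matsui and K.~Takeuchi. A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties. \emph{Advances in Mathematics}, 226:2040--2064, 2011.

\bibitem{MRWW} L.~G.~Maxim, J.~I.~Rodriguez, B.~Wang, and L.~Wu. Linear optimization on varieties and Chern--Mather classes. arXiv:2208.09073, 2022.

\bibitem{MNMH} D.~K.~Molzahn, M.~Niemerg, D.~Mehta, and J.~D.~Hauenstein. Investigating the maximum number of real solutions to the power flow equations: analysis of lossless four-bus systems. arXiv:1603.05908, 2016.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

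\bibitem{Piene} R.~Piene. Chern--Mather classes of toric varieties. arXiv:1604.02845, 2016.

\end{thebibliography}

\end{document}
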